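# A short proof of the characterization of word-representable co-bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srinivasan and Hariharasubramanian characterized the word-representable (equivalently, semi-transitive) co-bipartite graphs by the circularly compatible ones property of the matrix of edges between the two cliques. We give a one-page proof that places both cliques on a single circle and uses no outside result. The forbidden induced subgraphs and the linear-time algorithm then follow, as in their paper, from Safe's results on matrices. We also show that the printed definition of the matrix property needs a correction, because it admits one of the forbidden matrices.

## 1. The theorem

An orientation of a graph is *semi-transitive* if it is acyclic and, for every directed path $v_0\to v_1\to\dots\to v_k$ with $v_0\to v_k$, we have $v_i\to v_j$ for all $0\le i<j\le k$. A graph is *semi-transitive* if it has such an orientation. This property passes to induced subgraphs. Halldórsson, Kitaev and Pyatkin [7] proved that the semi-transitive graphs are exactly the word-representable graphs, so we work only with orientations.

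Let $G$ be a graph whose vertex set is partitioned into cliques $X$ and $Y$, of sizes $m$ and $n$. We assume $m,n\ge1$, since otherwise $G$ is complete and trivially semi-transitive. Let $M$ be the $X\times Y$ matrix with entry $1$ for each edge and $0$ for each non-edge, and write $G=G(M)$.

We identify a row with the set of columns in which it has a $1$. A row or column is *trivial* if all its entries are equal. An *arc* of a circularly ordered set is a set of consecutive elements, possibly empty or the whole set.

**Definition 1.** The matrix $M$ is *$D$-circular* if its columns have a circular order in which every row $r$, and every difference $r\setminus s$ of two rows, is an arc. It is *doubly $D$-circular* if both $M$ and its transpose $M^t$ are $D$-circular.

**Definition 2.** The matrix $M$ has *circularly compatible ones* if its rows can be numbered modulo $m$, and its columns modulo $n$, so that the following holds. There are nondecreasing integer sequences $(a_i)_{i\in\mathbb Z}$ and $(b_i)_{i\in\mathbb Z}$ with
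$$a_{i+m}=a_i+n,\qquad b_{i+m}=b_i+n,\qquad a_i\le b_i\le a_i+n, \tag{1}$$
such that row $i$ has its ones in the columns $j\in(a_i,b_i]$ and its zeros in the columns $j\in(b_i,a_i+n]$.

In words, the rows are arcs whose two ends travel together once around the circle.

**Theorem.** *The following are equivalent.*

- **(a)** *$G$ is semi-transitive.*
- **(b)** *$M$ is doubly $D$-circular.*
- **(c)** *$M$ has circularly compatible ones.*

This is the central theorem of Srinivasan and Hariharasubramanian [1, Theorem 15]. They identify the circularly compatible ones property with (b) by citing Safe [2]; see [1, Theorem 12]. Their printed definition of the property is weaker than Definition 2. If it is read literally, both that identification and the "if" half of their theorem are false, as Section 4 shows. Definition 2 corrects the wording. We prove its equivalence with (b), so the class characterized here is exactly the one that [1] describes by forbidden subgraphs.

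### Previous work

Chen, Hameed and Kitaev [4] found the forbidden induced subgraphs when one clique has at most four vertices. Das and Hariharasubramanian [5, 6] characterized the general case by orientations and by vertex orderings. Their ordering criterion involves three vertex types and six conditions.

The only earlier proof of the Theorem that I know is the one in [1].

- For necessity, it invokes Safe's forbidden-submatrix theorem and then excludes each obstruction. This uses Gallai's forbidden subgraphs, a theorem on neighbourhoods in word-representable graphs, and the classification in [4].
- For sufficiency, it uses theorems of Safe [2] and of Basu, Das, Ghosh and Sen [3], and splits into three cases. The main case is a long analysis of a shortest path violating semi-transitivity. Another case needs the forbidden subgraphs of co-bipartite permutation graphs.

### What is new

The proof below uses none of these results and no list of obstructions. Necessity is read directly from three quadrilaterals. For sufficiency, we place each vertex of $X$ just after the end of its arc in $Y$, and one chain of inequalities replaces the path analysis.

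Some ingredients have precedents. That the neighbours of a vertex in a clique form an arc was shown in [8] for split graphs and in [5] for co-bipartite graphs. Four-vertex configurations are also used in [5, 6] to force monotonicity. For matrices without trivial rows, (b)⇒(c) is essentially the theorem of [3]; we reprove it by sorting. Lemma 1 is an orientation counterpart of the invariance of uniform representing words under cyclic shifts [9].

## 2. Proof of the Theorem

Suppose the vertices of a graph are placed at distinct points of a circle. A *polygon* is a cycle of the graph that visits its vertices in their circular order, going around the circle once.

**Lemma 1.** *A graph is semi-transitive if and only if its vertices can be placed on a circle so that every polygon induces a clique.*

*Proof.* The acyclic orientations are those obtained from a linear order of the vertices by directing each edge towards its larger end. Close such an order into a circle; every circular order arises in this way. Read from their least vertices, the polygons are exactly the directed paths $v_0\to\dots\to v_k$ with $k\ge2$ and $v_0\to v_k$. Such a path has $v_i\to v_j$ for all $i<j$ if and only if its vertices form a clique. ∎

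**Lemma 2.** *If $M$ has circularly compatible ones, then so does $M^t$.*

*Proof.* Put $a'_j=\max\{i:b_i<j\}$ and $b'_j=\max\{i:a_i<j\}$. These sequences are nondecreasing, and they increase by $m$ when $j$ increases by $n$. From $b_{i-m}\le a_i\le b_i$ we get $a'_j\le b'_j\le a'_j+m$. Finally, $a_i<j\le b_i$ if and only if $a'_j<i\le b'_j$. So the ones of column $j$ are in the rows $i\in(a'_j,b'_j]$. ∎

### (a) ⇒ (b)

Place the vertices on a circle as in Lemma 1. We show that the induced circular order of $Y$ makes $M$ $D$-circular. The same argument with $X$ and $Y$ exchanged then handles $M^t$.

Fix $x\in X$, and order the other vertices linearly by going around the circle from $x$. Let $y_1<y<y_2$ be vertices of $Y$, with $y_1$ and $y_2$ adjacent to $x$. Then $x\,y_1\,y\,y_2$ is a polygon, so $y$ is adjacent to $x$. Hence the row of $x$ is an arc.

Suppose in addition that $x'\in X$ is adjacent to neither $y_1$ nor $y_2$. If $x'$ were adjacent to $y$, we would have the polygon
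$$x\,y_1\,y\,x'\quad\text{if }x'>y,\qquad\text{or}\qquad x\,x'\,y\,y_2\quad\text{if }x'<y.$$
Neither induces a clique, so $x'$ is not adjacent to $y$. Hence the row of $x$ minus the row of $x'$ is also an arc. ∎

### (b) ⇒ (c)

If $M$ has a trivial row but no trivial column, replace $M$ by $M^t$, as Lemma 2 allows. Number the columns $1,\dots,n$ along a $D$-circular order, ending with a trivial column if there is one. Thus *if some row is trivial, then column $n$ is trivial.*

Write each row as an integer interval $(a,b]$ modulo $n$, where $0\le a<n$ and $b-a$ is its number of ones. For trivial rows take $a=0$. Number the rows $1,\dots,m$ in lexicographic order of $(a,b)$, and extend $a_i,b_i$ to all $i\in\mathbb Z$ by the equalities in (1). Since $a_m<n\le a_{m+1}$, the sequence $(a_i)$ is nondecreasing.

It remains to show that $(b_i)$ is nondecreasing. Suppose $b_{i+1}<b_i$ for some $1\le i\le m$. Then $a_i<a_{i+1}$, by the lexicographic order if $i<m$ and by the inequality above if $i=m$. Let $r$ and $s$ be rows $i$ and $i+1$. The intervals
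$$(a_i,a_{i+1}],\qquad (a_{i+1},b_{i+1}],\qquad (b_{i+1},b_i],\qquad (b_i,a_i+n]$$
partition the columns in circular order. The first and third are nonempty, and their union is $r\setminus s$. Since $r\setminus s$ is an arc, the second or the fourth interval is empty.

If the second is empty, then $s$ is all zeros and $a_{i+1}\equiv0\pmod n$. If the fourth is empty, then $r$ is all ones and $b_i=n$. In both cases some row is trivial and column $n$ belongs to $r\setminus s$. This contradicts the triviality of column $n$. ∎

### (c) ⇒ (a)

Choose a strictly increasing real sequence $(p_i)_{i\in\mathbb Z}$ with
$$b_i<p_i<b_i+1,\qquad p_{i+m}=p_i+n.$$
For example, for each integer $t$, space the finitely many $p_i$ with $b_i=t$ evenly in $(t,t+1)$. On the circle $\mathbb R/n\mathbb Z$, put the vertex $x_i$ of row $i$ at $p_i$ and the vertex $y_j$ of column $j$ at $j$.

Suppose a polygon contains two nonadjacent vertices. One of them is some $x_i$, and the other lies in $Y$. Unroll the circle onto the real line and follow the polygon in the increasing direction from $p_i$. We reach the other vertex at an integer $j\in(b_i,b_i+n]$. Row $i$ has ones throughout $(a_i+n,b_i+n]$, so $j\le a_i+n$.

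Some edge on the way leads from $X$ to $Y$, say from $p_k$ to $\ell$, where $p_i\le p_k<\ell\le j$. Then $i\le k$, and so
$$b_k<\ell\le j\le a_i+n\le a_k+n.$$
This says that row $k$ has a zero in column $\ell$, although $x_ky_\ell$ is an edge. Hence every polygon induces a clique, and $G$ is semi-transitive by Lemma 1. ∎

This completes the proof of the Theorem.

## 3. Forbidden subgraphs and recognition

We now derive the consequences stated in [1, Lemma 17 and Theorem 18]. As in [1], these are translations of Safe's results on matrices.

For $k\ge3$, let $M_k$ be the $k\times(k+1)$ matrix with rows $\{1,2\},\{2,3\},\dots,\{k-1,k\},\{k,1\}$. Its last column is zero. In Safe's notation, let
$$
Z_2^*=\begin{pmatrix}1&0&0&0\\1&1&0&0\\1&1&1&0\\0&1&0&0\end{pmatrix},\qquad
Z_3^*=\begin{pmatrix}1&0&0&0\\1&1&0&0\\1&1&1&0\\1&0&1&0\end{pmatrix},
$$
$$
Z_4^*=\begin{pmatrix}1&1&1&0&0\\0&1&1&1&0\\0&0&1&0&0\end{pmatrix},\qquad
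Z_5=\begin{pmatrix}1&0&0&1\\1&1&0&0\\1&1&1&0\\0&1&0&0\end{pmatrix}.
$$
A bar over a matrix exchanges zeros and ones. Put
$$\mathcal F_0=\{M_k,\overline{M_k}:k\ge3\}\cup\{Z_2^*,\overline{Z_2^*},Z_3^*,Z_5\},\qquad \mathcal F=\mathcal F_0\cup\{Z_4^*,\overline{Z_4^*}\}.$$
The graphs $G(F)$ with $F\in\mathcal F_0$ form the family $\mathcal G_{co}$ of [1].

**Safe's theorem [2].** *A matrix is doubly $D$-circular if and only if neither it nor its transpose contains a member of $\mathcal F$ as a submatrix, up to permutations of rows and columns. Moreover, $D$-circularity can be tested in time linear in the total number of rows, columns and ones.*

These statements do not depend on the definition discussed in Section 4. They follow from [2, Section 3], which treats $D$-circularity alone. The obstruction list there consists of $\mathcal F$, $Z_5^t$ and six further matrices. Deleting the last column of any of those six leaves, up to permutations, the transpose of $M_3$, $\overline{M_3}$ or $Z_2^*$.

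**Corollary.** *A co-bipartite graph is semi-transitive if and only if it has no induced subgraph in $\mathcal G_{co}$. Every member of $\mathcal G_{co}$ is a minimal non-semi-transitive graph. Semi-transitivity of a co-bipartite graph can be decided in linear time.*

*Proof.* By the Theorem and Safe's theorem, no $G(F)$ with $F\in\mathcal F$ is semi-transitive. Since $G(F^t)\cong G(F)$, the same two theorems show that every non-semi-transitive co-bipartite graph has such a $G(F)$ as an induced subgraph.

Two members of $\mathcal F$ are redundant. A column of ones is a vertex adjacent to all others, and moving it to the other clique replaces that column by a row of ones. Up to row order, this turns $Z_3^*$ into $(Z_4^*)^t$ and $\overline{Z_2^*}$ into $(\overline{Z_4^*})^t$. So $\mathcal F$ and $\mathcal F_0$ give the same graphs.

*Minimality.* Delete a row or a column from $M_k$. The edges between the two cliques now form a spanning cycle or a disjoint union of paths. Order each clique along the cycle, or along the paths one after another. Every row and every column is then an arc with at most two elements, so the matrix is doubly $D$-circular. So is its complement, because complements of arcs are arcs and $\bar r\setminus\bar s=s\setminus r$. Thus $G(M_k)$ and $G(\overline{M_k})$ are minimal.

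In each $4\times4$ member of $\mathcal F_0$, three of the four rows form a chain under inclusion. The only obstructions on fewer than eight vertices are $M_3$, $\overline{M_3}$ and their transposes. Each of these has three pairwise incomparable rows, so none occurs in a $4\times4$ member.

*Recognition.* A co-bipartite graph on $N$ vertices has at least $N^2/4-N/2$ edges, so time $O(N^2)$ is linear in its size. Within this time we can 2-colour the complement to find $X$ and $Y$, write down $M$ and $M^t$, and test both for $D$-circularity. ∎

## 4. Why the printed definition must be corrected

The definition of circularly compatible ones printed in [1], following the arXiv version of [2], asks for orders of the rows and columns such that:

1. every row and every column is an arc;
2. the left ends of the nontrivial rows form a sequence with at most one descent when read cyclically, and so do their right ends.

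Definition 2 implies condition 1, by Lemma 2. It implies condition 2 by reducing $a_i+1$ and $b_i$ modulo $n$. So the "only if" half of [1, Theorem 15] follows from our Theorem under the literal reading too.

The "if" half fails under that reading. Consider
$$M=\begin{pmatrix}1&0&0&0\\1&1&0&0\\0&1&0&0\\1&1&1&0\end{pmatrix},$$
with rows $r_1,\dots,r_4$. All rows and columns are arcs. The left ends are $1,1,2,1$ and the right ends are $1,2,2,3$. Each sequence has one cyclic descent, so conditions 1 and 2 hold. However, the sets
$$r_2=\{1,2\},\qquad r_4\setminus r_1=\{2,3\},\qquad r_4\setminus r_3=\{1,3\}$$
cannot all be arcs of a circular order on four points. By (a)⇒(b), the graph $G(M)$ is not semi-transitive. Indeed, $M$ is $Z_2^*$ with two rows exchanged, so $G(M)$ is on the forbidden list of [1] itself.

Conditions 1 and 2 constrain the left ends and the right ends separately. Definition 2 ties them together, for every row, through $a_i\le b_i\le a_i+n$. The correction does not change the forbidden-subgraph characterization or the linear-time bound of [1].
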